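\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ps}{\par\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Unacceptable morphisms to $\Spin(7)$]
{A short proof of the classification of unacceptable morphisms to $\Spin(7)$}
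\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chenevier and Gan's classification of the morphisms
$\Gamma\to\Spin(7)$ which are not determined up to conjugacy by the conjugacy
classes of their values. The argument is linear algebra in the Clifford algebra
and in the quaternions, and uses neither triality nor ${\rm G}_2$. It also
sharpens the result: two of the four alternatives in their classification
already cover every case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact group $G$. For any group $\Gamma$ and any two morphisms
$r,r':\Gamma\to G$, consider the conditions:\ps

(U1) each element $r'(\gamma)$ lies in the conjugacy class of $r(\gamma)$,\ps

(U2) no single element of $G$ conjugates $r$ to $r'$.\ps

\noindent Following \cite{larsen1} and \cite{CG}, one calls $r$ and $r'$
\emph{element conjugate} when (U1) holds. The morphism $r$ is
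\emph{unacceptable} when both conditions hold for some $r'$, and $G$ is
\emph{acceptable} when it receives no unacceptable morphism.\ps

The acceptable compact connected Lie groups are known by work of Larsen
\cite{larsen1,larsen2} and Yu \cite{yu}. The group $\Spin(7)$ was long believed
to be one of them, until Chenevier and Gan found a counterexample. Yu then asked
for a description of all the counterexamples. Chenevier and Gan gave one in
\cite{CG}, with applications to Langlands parameters and Galois representations.
The purpose of this note is to prove their classification more simply.\ps

Write $E=\R^n$ for the standard representation of $\Spin(n)$ and, for odd $n$,
write $S$ for its complex spin representation. A morphism
$r:\Gamma\to\Spin(n)$ makes $\Gamma$ act on both. We begin in
Section~\ref{sec:odd} with a direct proof of the following criterion, which is
\cite[Thm.~1.2]{CG}.

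\begin{thm}\label{thm:odd}
For odd $n$, the unacceptable morphisms $r:\Gamma\to\Spin(n)$ are those for which
some character $\eta:\Gamma\to\{\pm1\}$ satisfies $S\otimes\eta\simeq S$ without
being the determinant of a $\Gamma$-stable subspace of $E$.
\end{thm}

For $n=7$ the classification involves two subgroups $\cH$ and $\cI$ of
$\Spin(7)$, introduced in \cite{CG}, each equipped with a character
$\varepsilon$ of order $2$. The group $\cH$ has index $2$ in the stabilizer of a
configuration made of a line, a plane, and an unordered pair of planes whose sum
is oriented, all mutually orthogonal. The group $\cI$ is the stabilizer of the
line spanned by $e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6$ in
$\Lambda^3E$. Precise definitions are in Examples 1 and 2 below. Our main result
is:

\begin{thm}\label{thm:main}
Two morphisms $r,r':\Gamma\to\Spin(7)$ satisfy {\rm (U1)} and {\rm (U2)} if, and
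only if, after conjugating each of them, we have:
\begin{itemize}
\item[(i)] $r(\Gamma)$ lies in $\cH$ or in $\cI$, and
$r'=(\varepsilon\circ r)\,r$,
\item[(ii)] $\varepsilon\circ r$ is not the determinant of a $\Gamma$-stable
subspace of $E$.
\end{itemize}
The inclusions of $\cH$ and of $\cI$ in $\Spin(7)$ are themselves unacceptable.
\end{thm}

\begin{coro}\label{cor:main}
{\rm (a)} Every unacceptable morphism $\Gamma\to\Spin(7)$ stabilizes a line of
$E$. {\rm (b)} None of the groups $\Spin(n)$ with $n\geq7$ is acceptable.
\end{coro}

These two assertions are Theorem 1.3 and Proposition 1.1 of \cite{CG}. The
classification stated in \cite[Cor.~1.4]{CG} says that, up to conjugacy, the
image of an unacceptable morphism lies in $\cH$, in $\cI$ or in a third group
$\cG$, or else has a subgroup of index $2$ inside $\cG$.
Theorem~\ref{thm:main} contains this statement and shows that its last two
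alternatives can be dropped.\ps

In \cite{CG} the stable line is obtained first. Triality is used to determine the
intersections of two copies of $\Spin(7)$ in $\SO(8)$, and a case involving
${\rm G}_2$ has to be excluded. The morphisms are then divided into three types,
which are studied separately. Here we look instead at the operators intertwining
$S$ and $S\otimes\eta$. They live in
$\R\oplus E\oplus\Lambda^2E\oplus\Lambda^3E$, and the criterion above forbids
components in the first two summands (Section~\ref{sec:seven}). A component in
$\Lambda^2E$ leads to $\cH$ (Section~\ref{sec:skew}). If there is none, some
intertwiner is a symmetric involution, and the inequality
$7>\dim\Lambda^2\R^4$ gives it a normal form which leads to $\cI$
(Section~\ref{sec:sym}). The stable line is a by-product.\ps

Section~\ref{sec:types} is a complement, not needed for the results above. It
recovers the statements of \cite{CG} attaching a universal example to each of
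the three types. We do not revisit the explicit forms of condition (ii) inside
$\cG$ given there, nor the arithmetic applications.

\begin{remark}[Sources]
No result of \cite{CG} is assumed. From that paper we take the groups $\cG$,
$\cH$ and $\cI$, including the quaternionic model of $\cH$, as well as the
statements of Section~\ref{sec:odd}, the proof of Lemma~\ref{lem:twist}, and the
use of volume elements as conjugators. Intertwining the two spin representations
by an element of $\OO(8)$ is also the starting point of \cite[\S4]{CG}, which
follows \cite{larsen2}. Yu \cite{yu} deduced the unacceptability of $\Spin(7)$
from that of its subgroup ${\rm SU}(2)^3/\{\pm1\}$. He also proved that $\SO(4)$
is acceptable, and Step 2 in the proof of Theorem~\ref{thm:skew} is an instance
of this fact. Lemma~\ref{lem:normal} is an explicit form of the known fact that
$\Spin(7)$ acts with cohomogeneity one on the $4$-planes of $\R^8$ (see
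\cite[\S4]{BT}). Its parameter is essentially the phase of a Lagrangian plane in
the sense of Harvey and Lawson \cite{HL}.
\end{remark}

\section{Notations on Clifford algebras and Spin groups}\label{sec:not}

The standard facts on spinors recalled here and in Section~\ref{sec:seven} may be
found in \cite[Ch.~I]{LM}. Let $\Cl(E)$ be the Clifford algebra of $E=\R^n$, with
$e^2=-1$ for unit vectors $e$. (The opposite sign, used in \cite{CG}, gives the
same Spin group.) The group $\Spin(n)$ consists of the products of an even number
of unit vectors. Its action on $E$ by conjugation is a surjection
$\pi:\Spin(n)\to\SO(n)$ with kernel $\{\pm1\}$.\ps

We identify the $\Spin(n)$-modules $\Lambda E$ and $\Cl(E)$ by
$e_1\wedge\dots\wedge e_m\mapsto e_1\cdots e_m$, for orthonormal
$e_1,\dots,e_m$. If these vectors span $V$, we denote their product by $z_V$. It
is defined up to sign, and $z_{\{0\}}=1$. An element $g\in\Spin(n)$ preserves the
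line $\R z_V$ exactly when it preserves $V$, and then
\begin{equation}\label{eq:vol}
g\,z_V\,g^{-1}={\det}_V(g)\,z_V .
\end{equation}
For $n=2k+1$, any $g\in\Spin(n)$ can be written in a suitable orthonormal basis
as
\begin{equation}\label{eq:torus}
g=\pm\prod_{m=1}^k(\cos\theta_m+\sin\theta_m\,e_{2m-1}e_{2m}).
\end{equation}
It rotates the plane $\R e_{2m-1}+\R e_{2m}$ through the angle $2\theta_m$, and
its trace on $S$ is $\pm2^k\prod_m\cos\theta_m$.\ps

If $\eta:\Gamma\to\{\pm1\}$ is a character, an \emph{$\eta$-vector} in a
representation of $\Gamma$ is an element $x$ such that
$\gamma\cdot x=\eta(\gamma)x$ for all $\gamma\in\Gamma$. We also recall a
classical lemma.

\begin{lemma}\label{lem:orth}
Two orthogonal representations of $\Gamma$ with the same trace are related by an
equivariant isometry.
\end{lemma}

\begin{proof}
They are semisimple with the same trace, so there is an isomorphism $u$ between
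them. Then $u^*u$ commutes with $\Gamma$, and $u(u^*u)^{-1/2}$ is an equivariant
isometry.
\end{proof}

\section{The conditions {\rm (U1)} and {\rm (U2)} for odd $n$}\label{sec:odd}

In this section $n$ is odd and $r:\Gamma\to\Spin(n)$ is a morphism.

\begin{lemma}\label{lem:twist}
Any morphism $r'$ element conjugate to $r$ is conjugate to $\eta r$ for some
character $\eta:\Gamma\to\{\pm1\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orth} and $\OO(n)=\{\pm1\}\times\SO(n)$, we may conjugate $r'$
so that $\pi\circ r'=\pi\circ r$. Take
$\eta(\gamma)=r'(\gamma)r(\gamma)^{-1}$.
\end{proof}

We now fix a character $\eta:\Gamma\to\{\pm1\}$.

\begin{prop}\label{prop:U2}
The morphisms $r$ and $\eta r$ are conjugate if, and only if, $\eta=\det_V$ for
some $\Gamma$-stable subspace $V$ of $E$.
\end{prop}

\begin{proof}
An element $g\in\Spin(n)$ conjugates $r$ to $\eta r$ exactly when it is an
$\eta$-vector of $\Cl(E)$. Suppose $\eta=\det_V$. Replacing $V$ with $V^\perp$ if
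needed, we may assume that $\dim V$ is even, and then $g=z_V$ works
by~\eqref{eq:vol}.

Conversely, if $g$ is an $\eta$-vector, so are its homogeneous components in
$\Lambda E$. Expanding~\eqref{eq:torus}, we see that the nonzero component of
lowest degree is a multiple of $z_V$, where $V$ is the sum of the planes with
$\cos\theta_m=0$. By~\eqref{eq:vol}, $V$ is stable and $\det_V=\eta$.
\end{proof}

\begin{prop}\label{prop:U1}
Each of the following conditions implies the other two:
\begin{itemize}
\item[(i)] $r$ and $\eta r$ are element conjugate,
\item[(ii)] every $\gamma$ with $\eta(\gamma)=-1$ has the eigenvalue $-1$ on $E$,
\item[(iii)] $S\otimes\eta\simeq S$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:U2} for the group $\Z$, an element $g\in\Spin(n)$ is
conjugate to $-g$ exactly when it has determinant $-1$ on some stable subspace of
$E$, that is, when it has the eigenvalue $-1$. In~\eqref{eq:torus} this means
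that some $\cos\theta_m$ vanishes, or again that $g$ has trace $0$ on $S$.
Finally, unitary representations are determined by their traces.
\end{proof}

Theorem~\ref{thm:odd} follows from these three statements. We call the pair
$(r,\eta)$ \emph{unacceptable} if $r$ and $\eta r$ satisfy (U1) and (U2). So this
means that the conditions of Proposition~\ref{prop:U1} hold, together with:\ps

(D) \emph{no $\Gamma$-stable subspace of $E$ has determinant $\eta$.}\ps

\noindent Note that (D) implies that $\eta\neq1$ and that $E$ has no nonzero
$\eta$-vector.

\section{The case $n=7$}\label{sec:seven}

From now on $n=7$, so that $\Cl(E)\simeq{\rm M}_8(\R)\times{\rm M}_8(\R)$. Let
$W\simeq\R^8$ be a simple module, with an inner product preserved by the unit
vectors of $E$. The complexification of $W$ is $S$, and the central element $z_E$
acts on $W$ as $\pm1$. Hence $z_V$ and $z_{V^\perp}$ act in the same way up to
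sign, and $\End(W)$ is spanned by the elements of degree $\leq3$. As
$1+7+21+35=64$, we get a decomposition of $\Spin(7)$-modules
\begin{equation}\label{eq:end}
\End(W)=\R\oplus E\oplus\Lambda^2E\oplus\Lambda^3E .
\end{equation}
The isometry $z_V$ of $W$ has square $-1$ for $\dim V=1,2$ and square $1$ for
$\dim V=0,3$. So the skew endomorphisms of $W$ form the subspace
$E\oplus\Lambda^2E$.

\begin{definition}
An unacceptable pair $(r,\eta)$ is \emph{skew} if $\Lambda^2E$ contains a nonzero
$\eta$-vector, and \emph{symmetric} otherwise.
\end{definition}

For each of the two kinds we give an example, and then show that it accounts for
all the others. The examples depend on a choice of orthonormal basis of $E$.
Since $\OO(7)=\{\pm1\}\times\SO(7)$, changing this basis amounts to conjugating
in $\Spin(7)$.

\section{Skew unacceptable pairs}\label{sec:skew}

We view $\Lambda^2E$ as the space of skew endomorphisms of $E$. Let $\HH$ be the
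algebra of quaternions. Recall that the isometries of $\HH$ with determinant $1$
(resp.~$-1$) are the maps $x\mapsto bxd$ (resp.~$x\mapsto b\bar xd$), where the
pair of unit quaternions $(b,d)$ is unique up to a common sign. The trace of
$x\mapsto bxd$ is $4\re b\,\re d$. A unit quaternion conjugate to its opposite
has real part $0$, and is conjugate to $i$.

\medskip
\begin{center}{\sc Example 1}\end{center}
\ps

Write $E=A\perp B$ with $A=\im\HH$ and $B=\HH$. The elements of
$\SO(A)\times\SO(B)$ are the maps
\[
[c_1,c_2,c_3]:(x,y)\longmapsto(c_1xc_1^{-1},\,c_2yc_3^{-1}),
\]
where the $c_m$ are unit quaternions. Let $\cH$ be the inverse image in
$\Spin(7)$ of the group of those $[c_1,c_2,c_3]$ for which there are signs $s_m$
with
\begin{equation}\label{eq:H}
c_m\,i\,c_m^{-1}=s_m\,i\quad(m=1,2,3),\qquad s_1s_2s_3=1 .
\end{equation}
The signs $\alpha=s_1$ and $\varepsilon=s_2$ are characters of $\cH$.\ps

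Here is the geometric meaning of~\eqref{eq:H}. Write $A=L\perp Q$ with $L=\R i$,
and $B=P\perp P'$ with $P=\R+\R i$. The planes $P$ and $P'$ are the eigenspaces
of the involution $y\mapsto iyi^{-1}$. The conditions on $c_2$ and $c_3$ say that
$[c_1,c_2,c_3]$ conjugates this involution to $s_2s_3$ times itself. So
$\pi(\cH)$ consists of the elements of $\SO(A)\times\SO(B)$ which permute $P$ and
$P'$, and act on $L$ by the sign of this permutation, namely $\alpha$. The
complex structure $y\mapsto iy$ of $B$ is an $\varepsilon$-vector of
$\Lambda^2E$. In particular $\det_P=\varepsilon$ on $\ker\alpha$.

\begin{thm}\label{thm:skew}
The inclusion of $\cH$ forms with $\varepsilon$ an unacceptable pair. Conversely,
if $(r,\eta)$ is a skew unacceptable pair, then after conjugating $r$ we have
$r(\Gamma)\subset\cH$ and $\eta=\varepsilon\circ r$, and moreover
$\alpha\circ r\notin\{1,\eta\}$.
\end{thm}

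\begin{proof}
An element of $\cH$ with $\varepsilon=-1$ acts either by $-1$ on $L$ or by a
reflection on $P$, so (U1) holds by Proposition~\ref{prop:U1}. The group
$\pi(\cH)$ contains $\SO(Q)\times\SO(P)\times\SO(P')$ and exchanges $P$ and $P'$.
So the $\cH$-modules $L$, $Q$, $B$ are irreducible, and their determinants are
$\alpha$, $\alpha$, $1$. As $[1,j,j]$ has $\alpha=1$ and $\varepsilon=-1$,
condition (D) holds too.\ps

Now let $(r,\eta)$ be a skew unacceptable pair.\ps

\emph{Step 1.} Let $a\in\Lambda^2E$ be a nonzero $\eta$-vector, with rank $2m$
and image $B$. Its $m$-th exterior power is a nonzero multiple of $z_B$, so $B$
is stable and $\det_B=\eta^m$. By (D) the integer $m\in\{1,2,3\}$ is even. Thus
\begin{equation}\label{eq:rank}
\text{every nonzero $\eta$-vector of $\Lambda^2E$ has rank $4$.}
\end{equation}
Fix such an $a$ and set $A=B^\perp$, so that $\det_A=\det_B=1$. Identify $A$ with
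$\im\HH$ and $B$ with $\HH$. On $B$ we have $a(y)=py-yq$ for unique
$p,q\in\im\HH$. Changing the identification by $y\mapsto\bar y$ exchanges $p$ and
$q$. So we may assume $p\neq0$, and rescale $a$ to get $|p|=1$.

The group of quadruples $(\gamma,c_1,c_2,c_3)$ with
$\pi(r(\gamma))=[c_1,c_2,c_3]$ surjects onto $\Gamma$. Replacing $\Gamma$ with it
affects neither the hypotheses nor the conclusion, and makes the $c_m$ morphisms
from $\Gamma$ to the unit quaternions. As $a$ is an $\eta$-vector, we have
$c_2\,p\,c_2^{-1}=\eta\,p$.\ps

\emph{Step 2.} Consider an element $\gamma$ with $\eta(\gamma)=-1$. Then $c_2$
anticommutes with $p$, so $\re c_2=0$. By Proposition~\ref{prop:U1}, $\gamma$ has
the eigenvalue $-1$ on $A$ or on $B$. In the first case $c_1$ is conjugate to
$-c_1$, and in the second $c_3$ is conjugate to $-c_2$. In both cases
$\re c_1\,\re c_3=0$.

Let $\Gamma$ act on a new copy $M$ of $\HH$ by $\gamma\cdot x=c_1xc_3^{-1}$. We
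have just shown that $M$ and $M\otimes\eta$ have the same trace. By
Lemma~\ref{lem:orth} there is $u\in\OO(M)$ with
$\gamma u\gamma^{-1}=\eta(\gamma)u$ for all $\gamma$. We may assume $\det u=1$.
Indeed, if $u(x)=b\bar xd$, then $\gamma u\gamma^{-1}$ is the map
$x\mapsto(\gamma\cdot b)\,\bar x\,(\gamma\cdot d)$, whence
$\gamma\cdot b=\pm b$. The reflection along $b$ therefore commutes with $\Gamma$,
and we multiply $u$ by it.

Write $u(x)=t_1xt_3^{-1}$ with unit quaternions $t_1,t_3$, and set $t_2=p$. The
relations satisfied by $u$ and $p$ say that there are characters
$s_m:\Gamma\to\{\pm1\}$ with
\[
c_m\,t_m\,c_m^{-1}=s_m\,t_m\quad(m=1,2,3),\qquad s_1s_3=\eta=s_2 .
\]

\emph{Step 3.} If $s_m\neq1$, then $t_m$ is conjugate to $-t_m$, hence to $i$.
Conjugating $\pi\circ r$ in $\SO(A)\times\SO(B)$, we may assume $t_m=i$ for all
such $m$. If $s_3=1$, then $s_1=\eta$ and $i\in A$ is an $\eta$-vector, against
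(D). If $s_1=1$, then $s_2=s_3=\eta$ and the endomorphism $y\mapsto iy-yi$ of $B$
is an $\eta$-vector of rank $2$, against~\eqref{eq:rank}. So the three characters
$s_m$ are nontrivial, $t_1=t_2=t_3=i$, and we have obtained~\eqref{eq:H}.
\end{proof}

\section{Symmetric unacceptable pairs}\label{sec:sym}

Given an orthonormal basis $e_1,\dots,e_7$ of $E$, let $U$ be the span of
$e_1,e_2,e_3$, let $U'$ be that of $e_4,e_5,e_6$, and set $L=\R e_7$. We take
$z_U=e_1e_2e_3$ and $z_{U'}=e_4e_5e_6$.

\begin{lemma}\label{lem:pair}
Let $\varphi=a\,z_U+b\,z_{U'}\in\Lambda^3E$ with $ab\neq0$. An isometry of $E$
preserving $\R\varphi$ preserves $L$ and permutes $U$ and $U'$.
\end{lemma}

\begin{proof}
Denote by $\iota_v$ the contraction with $v\in E$. The line $L$ is the kernel of
$v\mapsto\iota_v\varphi$. For $v=x+x'$ in $L^\perp=U\oplus U'$ we have
$\iota_v\varphi\wedge\iota_v\varphi=2ab\;\iota_xz_U\wedge\iota_{x'}z_{U'}$, and
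this vanishes exactly when $v\in U\cup U'$.
\end{proof}

\begin{center}{\sc Example 2}\end{center}
\ps

Set $\omega=z_U+z_{U'}$. Let $\cI$ be the stabilizer of $\R\omega$ in $\Spin(7)$,
and let $\varepsilon$ and $\alpha$ be its characters on $\R\omega$ and on $L$. By
Lemma~\ref{lem:pair}, $\pi(\cI)$ is generated by the pairs
$(g,g')\in\OO(U)\times\OO(U')$ with $\det g=\det g'$, together with the rotation
which exchanges $e_m$ and $e_{m+3}$ for $m=1,2,3$ and sends $e_7$ to $-e_7$. So
$\cI$ is the group bearing this name in \cite[\S7]{CG}.

\begin{thm}\label{thm:sym}
The inclusion of $\cI$ forms with $\varepsilon$ an unacceptable pair. Conversely,
if $(r,\eta)$ is a symmetric unacceptable pair, then after conjugating $r$ we
have $r(\Gamma)\subset\cI$ and $\eta=\varepsilon\circ r$, and moreover
$\alpha\circ r\neq1$.
\end{thm}

The proof rests on the following normal form.

\begin{lemma}\label{lem:normal}
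Let $T$ be a symmetric involution of $W$ with trace $0$. For a suitable
orthonormal basis of $E$ and a suitable $t\in\R$, we have
$T=\cos t\;z_U+\sin t\;z_{U'}$.
\end{lemma}

\begin{proof}
The eigenspaces $W_\pm$ of $T$ are orthogonal and of dimension $4$. Each $e\in E$
defines an alternating form $(x,y)\mapsto\langle ex,y\rangle$ on $W_+$. Such
forms make up a space of dimension $6<7$, so some unit vector $e=e_7$ gives the
zero form. This means that $eW_+=W_-$.

Use $e$ as a complex structure on $W$. An orthonormal basis of $W_+$ is then a
unitary basis of $W$, and $T$ is the complex conjugation in this basis. Choose an
orthonormal basis $e_1,\dots,e_6$ of $F=e^\perp$. The symmetric involution
$z_U=e_1e_2e_3$ anticommutes with $e$, so it is likewise the complex conjugation
in some unitary basis. Hence $T=h\,z_U\,h^{-1}$ for some $h$ in the unitary group
${\rm U}(4)$ of $W$.

By~\eqref{eq:end}, $\R e\oplus\Lambda^2F$ is a $16$-dimensional space of skew
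endomorphisms of $W$. They commute with $e$, so they form the whole Lie algebra
of ${\rm U}(4)$. Therefore $h=\exp(te/2)\,g$ with $t\in\R$ and $g\in\Spin(F)$.
Replacing each $e_m$ with $ge_mg^{-1}$, we may assume $g=1$, and then
\[
T=\exp(te)\,z_U=\cos t\;z_U+\sin t\;e\,z_U .
\]
As $z_E$ acts by $\pm1$, we have $e\,z_U=\pm z_{U'}$ on $W$. Change $t$ to $-t$
if needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The involutions $z_U$ and $z_{U'}$ anticommute, so $\omega^2=2$ in $\Cl(E)$. Thus
$\omega$ is an isomorphism of $\cI$-modules $S\simeq S\otimes\varepsilon$, which
gives (U1). The $\cI$-modules $L$ and $U\oplus U'$ are irreducible, both with
determinant $\alpha$. The rotation ${\rm diag}(-1,\dots,-1,1)$ has $\alpha=1$ and
$\varepsilon=-1$, which gives (D).\ps

Now let $(r,\eta)$ be a symmetric unacceptable pair. By
Proposition~\ref{prop:U1} and Lemma~\ref{lem:orth}, some isometry $T$ of $W$ is
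an $\eta$-vector of $\End(W)$. So is its adjoint $T^*$. Hence $T-T^*$ is an
$\eta$-vector of $E\oplus\Lambda^2E$, and it must vanish. So $T$ is a symmetric
involution. It is conjugate to $-T$ because $\eta\neq1$, hence has trace $0$. By
Lemma~\ref{lem:normal} we may write $T=a\,z_U+b\,z_{U'}$.

By (D), neither $z_U$ nor $z_{U'}$ is an $\eta$-vector. This shows first that
$ab\neq0$, so that $\Gamma$ permutes $U$ and $U'$ by Lemma~\ref{lem:pair}. It
shows next that some element of $\Gamma$ exchanges them. Therefore $a=\pm b$.
Changing the sign of $e_4$ if needed, we get $T=a\,\omega$, which proves the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r$ and $r'$ satisfy (U1) and (U2), we may assume $r'=\eta r$ by
Lemma~\ref{lem:twist}. Theorems~\ref{thm:skew} and~\ref{thm:sym} give (i), and
(ii) is condition (D). The first assertions of these two theorems show that the
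two inclusions are unacceptable, and that (i) implies (U1). Finally, (ii) then
implies (U2) by Proposition~\ref{prop:U2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each of $\cH$ and $\cI$ preserves a line $L$, whence (a). For (b), choose an odd
$n'\geq n$ and consider the inclusions
$\cI\subset\Spin(7)\subset\Spin(n)\subset\Spin(n')$. The inclusion of $\cI$ and
its twist by $\varepsilon$ are element conjugate in $\Spin(n)$. The $\cI$-stable
subspaces of $\R^{n'}$ still have determinant $1$ or $\alpha$. By
Proposition~\ref{prop:U2}, the two morphisms are not conjugate even in
$\Spin(n')$.
\end{proof}

\begin{remark}
Both groups are needed in Theorem~\ref{thm:main}. The identity component of $\cH$
is a torus of rank $3$ and that of $\cI$ is nonabelian of rank $2$, so neither
group is conjugate to a subgroup of the other.
\end{remark}

\section{Complements on the types {\rm I}, {\rm II} and {\rm III}}\label{sec:types}

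In the notation of Example 1, let $\cG$ be the stabilizer in $\cH$ of the vector
$j\in A$. It acts on the plane $\R i+\R k\subset A$ by the scalar $\alpha$, and
it is the group $\cG$ as described in \cite[Prop.~5.11]{CG}. The irreducible
constituents of $E$ under $\cG$ are $1$, $\alpha$, $\alpha$ and $B$, and
$[1,j,j]$ lies in $\pi(\cG)$. So the inclusion of $\cG$ also forms with
$\varepsilon$ an unacceptable pair.\ps

The three cases of the next proposition cover the types I, II and III of
\cite{CG}. Assertions (i) and (iii) correspond to Theorems 5.8, 7.4 and 7.7
there. The last claim of (ii) goes beyond \cite[\S6]{CG}, where type II is
reduced to an extension problem.

\begin{prop}
Let $(r,\eta)$ be an unacceptable pair, $D\subset E$ a stable line, $\chi$ its
character and $\Gamma_0=\ker\chi$.
\begin{itemize}
\item[(i)] Suppose $\chi=1$. After a conjugation taking $D$ to $\R j\subset A$,
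we have $r(\Gamma)\subset\cG$, $\eta=\varepsilon\circ r$ and
$\alpha\circ r\notin\{1,\eta\}$.
\item[(ii)] Suppose $\chi\neq1$ and that the pair remains unacceptable on
$\Gamma_0$. Then $r(\Gamma_0)$ is conjugate to a subgroup of $\cG$, and
$r(\Gamma)$ to a subgroup of $\cH$.
\item[(iii)] Suppose $\chi\neq1$ and that the pair does not remain unacceptable
on $\Gamma_0$. After conjugating $r$, and changing $\eta$ without changing the
conjugacy class of $\eta r$, the group $r(\Gamma)$ lies in $\cH$ or in $\cI$,
with $\chi=\alpha\circ r$ and $\eta=\varepsilon\circ r$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $v$ span $D$. If the pair were symmetric, then in the setting of
Theorem~\ref{thm:sym} the $\eta$-vector $\iota_v\omega\in\Lambda^2E$ would
vanish. This would give $D=L$, against $\alpha\circ r\neq1$. So
Theorem~\ref{thm:skew} applies. The component $y$ of $v$ in $B$ is fixed by
$\Gamma$, so $iy$ is an $\eta$-vector of $E$, and $y=0$. As
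$\alpha\circ r\neq1$, we get $v\in Q$. An element of $\SO(Q)\subset\pi(\cH)$ then
takes $D$ to $\R j$.\ps

For the other two cases fix $\tau\in\Gamma\smallsetminus\Gamma_0$. If $x$ is an
$\eta$-vector for $\Gamma_0$, then $x+\eta(\tau)\,\tau\cdot x$ is an
$\eta$-vector for $\Gamma$, and $x-\eta(\tau)\,\tau\cdot x$ is an
$\eta\chi$-vector. Also, by Proposition~\ref{prop:U2}, multiplying $\eta$ by the
determinant of a stable subspace does not change the conjugacy class of
$\eta r$.\ps

(ii) The first claim is (i) for $\Gamma_0$. The restricted pair is skew, so one
of the unacceptable pairs $(r,\eta)$ and $(r,\eta\chi)$ is skew, and
Theorem~\ref{thm:skew} applies.\ps

(iii) We begin as in \cite[\S7]{CG}. As $\Gamma_0$ is trivial on $D$,
Proposition~\ref{prop:U2} gives a $\Gamma_0$-stable subspace $V\subset D^\perp$
with determinant $\eta_{|\Gamma_0}$. The subspace $V\cap\tau V$ is
$\Gamma$-stable. Replacing $V$ with the orthogonal of this subspace in $V$, and
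multiplying $\eta$ by its determinant, we may assume $V\cap\tau V=0$. The induced
module $V\oplus\tau V$ has an invariant inner product making its two summands
orthogonal. By Lemma~\ref{lem:orth} we may therefore assume $V\perp\tau V$.

We have $V\neq0$, since $\eta\notin\{1,\chi\}$ by (D). So
$\varphi=z_V+\eta(\tau)\,\tau\cdot z_V$ is a nonzero $\eta$-vector, and
$\dim V\neq1$ by (D) again. If $\dim V=3$, then $\varphi=\omega$ and $D=L$ in a
suitable basis, and we are in Example 2. If $\dim V=2$, then $B=V\perp\tau V$ has
determinant $\eta^2=1$. Choose the identifications of Example 1 so that $L=D$,
$P=V$, $P'=\tau V$, and $\varphi$ is proportional to $y\mapsto iy$. The geometric
description of $\cH$ gives the result.
\end{proof}

\end{document}
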